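# How to make a dipolar Bose gas exactly homogeneous at the roton instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar condensate in a box piles up against the wall and becomes unstable there before its bulk reaches the roton instability. The best known remedy, a soft power-law wall, numerically brings most of the gas within 5% of the critical density. We prove that this tolerance can be reduced to zero. For the three-dimensional Gross–Pitaevskii equation with harmonic axial confinement, we construct a radial potential holding a stable condensate whose areal density is exactly constant on an arbitrarily large disc. The width of the edge does not grow with the disc. Every subcritical density can be reached, and so can the critical density itself, under a non-degeneracy condition that holds for almost every interaction ratio. If the full wave function must match the infinite system to accuracy $\epsilon$, our trap needs an edge of width $\epsilon^{-1/3}$. We show that this order is optimal among bounded radial potentials, whereas every power law needs a width of at least order $\epsilon^{-1}$.

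---

Magnetic atoms and polar molecules form quantum gases with long-range, anisotropic interactions [1]. When such a gas is confined tightly along the polarisation axis, its spectrum develops a roton minimum, which reaches zero energy at a critical density [2]. This instability is best understood for an infinite uniform slab [2,3], and box traps [4] are the obvious way to imitate a slab in the laboratory.

Boxes, however, work poorly for dipoles. Theory predicts that density accumulates at a hard wall [5,6] and that the rim becomes modulated before the bulk does [7]. Both effects have now been observed by Kalia *et al.* [8], who also derived a density excess that decays only as the inverse distance from the wall.

The best remedy we know of is due to Juhász *et al.* [9]. They optimised radial potentials $(r/\gamma)^p$ numerically, using as a figure of merit the fraction $H$ of atoms whose areal density is within 5% of the critical value. They found an optimal wall steepness, with $H\approx(1-2\pi/\gamma)^2$.

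In this Letter, we keep the same geometry but allow a general radial potential. We prove that $H\geq(1-C/\gamma)^2$ can be achieved with zero tolerance. We also find the optimal accuracy with which a radial trap can reproduce the full slab wave function, and prove that no power law attains it.

Prescribing a density and solving for the potential is a known device, both for contact-interacting condensates [10,11] and for classical fluids [12]. Two new difficulties arise here. A function of $r$ alone must control a three-dimensional state whose axial profile is unknown. This state must also be shown to be stable, although the slab it imitates has no stability margin.

We use axial oscillator units and write positions as $(x,z)$, with $x\in\mathbb R^2$ and $r=|x|$. We absorb the coupling constant for the length $a_s+2a_{dd}>0$ into the wave function, where $a_s$ and $a_{dd}$ are the scattering and dipolar lengths. The Gross–Pitaevskii equation (GPE) is then

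$$L_-\psi\equiv\Big[-\tfrac12\nabla^2+\tfrac12z^2+W(r)+U(\psi^2)-\mu\Big]\psi=0. \tag{1}$$

The interaction $U$ multiplies a wave with in-plane wave number $k$ and axial wave number $q$ by

$$1-\beta\frac{k^2}{k^2+q^2},\qquad \beta=\frac{3a_{dd}}{a_s+2a_{dd}}.$$

The areal density $\nu(x)=\int\psi^2\,dz$ is the parameter $\nu$ of Ref. [3].

We call a solution *stable* if $L_-\geq0$ and $L_+=L_-+2\psi U\psi>0$, with no symmetry imposed on the perturbations. The squared Bogoliubov frequencies form the spectrum of $L_-^{1/2}L_+L_-^{1/2}$. All frequencies of a stable state are therefore real, including those of angular rotons.

For $W=0$ there is a slab solution at every density $\nu$, with chemical potential $\mu(\nu)$. Let $\lambda(\nu,k)$ be the lowest eigenvalue of its $L_+$ at wave number $k$. We take $\beta>1$, for which $\lambda$ first vanishes at a finite density $\nu_c$ [2,3]. A purely dipolar gas has $\beta=3/2$ and $\nu_c\approx5.49$ [3].

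We call the instability *regular* if $\partial_\nu\lambda<0$ wherever $\lambda(\nu_c,k)=0$. This is the usual square-root closing of the roton gap, and we prove that it holds for almost every $\beta$. For a given $\beta$, it means that the line of constant $a_{dd}/a_s$ crosses the stability boundary at a nonzero angle, which can be checked against the boundary tabulated in Ref. [3].

Fix a target density $\nu_0$ and let $\chi(z)$ be the corresponding slab wave function. We measure axial profiles in the norm $\|f\|_*=\|f\|_{L^2(dz)}+\sup_z|f|$. All proofs are given in the Appendix.

**Result 1.** *Let $0<\nu_0\leq\nu_c$, and if $\nu_0=\nu_c$ assume that the instability is regular. There is a width $w_0$, depending only on $\beta$ and $\nu_0$, with the following property. For all $R\geq w\geq w_0$ there is a bounded radial potential $W$ for which Eq. (1) has a positive, stable solution with areal density exactly*

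$$\nu(r)=\nu_0\exp\big[1-(1+s^6)^{1/6}\big],\qquad s=\frac{(r-R)_+}{w}. \tag{2}$$

*In particular, $\nu=\nu_0$ throughout $r\leq R$. At depth $d=R-r\geq0$, the solution obeys $\|\psi(x,\cdot)-\chi\|_*\leq C(w+d)^{-3}$. With $\mu=\mu(\nu_0)$, the potential is*

$$W=\mu(\nu_0)-\mu(\nu(r))+\frac{\nabla^2\sqrt\nu}{2\sqrt\nu}+\frac{\beta}{4\pi}\,\mathrm{P}\!\!\int\frac{\nu(x)-\nu(x')}{|x-x'|^3}\,d^2x'+\delta W. \tag{3}$$

*In root mean square over unit discs, $\delta W$ is $O(w^{-3/2})$ everywhere and $O((w+d)^{-3})$ for $r\leq R$.*

To compare with Ref. [9], define the aspect ratio by $\pi\gamma^2\nu_0=\int\nu\,d^2x$. Since $\nu\leq\nu_0\min(1,e^{1-s})$, we have $\gamma\leq R+3w$. Taking $\nu_0=\nu_c$ and $w=w_0$, the fraction of atoms at *exactly* the critical areal density is

$$H\geq\Big(1-\frac{3w_0}{\gamma}\Big)^2\qquad\text{for every }\gamma\geq4w_0. \tag{4}$$

Without regularity, the same bound holds for an exactly flat plateau at any chosen density below $\nu_c$.

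The mechanism can be understood by viewing the cloud as a slab from which the outer atoms have been removed. For $w\ll d\ll R$, their missing repulsion changes the mean field by

$$-\frac{\beta\nu_0}{2\pi d}+\frac12bz^2,\qquad b\simeq\frac{\beta\nu_0}{\pi d^3}. \tag{5}$$

The first term produces the density excess of Ref. [8]. It is cancelled by the integral in Eq. (3), which gives the trap a floor rising as $1/d$.

No radial potential can cancel the second term, but its sign is favourable. It stiffens the axial confinement and raises the local critical density by the factor $(1+b)^{1/4}$. We show that this small margin dominates all gradient corrections, including those where the plateau meets the wall.

The two terms in Eq. (5) also limit what other traps can achieve.

**Result 2.** *Let $\psi$ be a real, cylindrically symmetric solution of Eq. (1), stable or not. Suppose that $\|\psi(x,\cdot)-\chi\|_*\leq\epsilon$ for $r\leq R_1$, with $\epsilon$ sufficiently small. Define the edge width by $2\pi R_1\nu_0D=\int_{r>R_1}\nu\,d^2x$.*

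*(a) If $|W-\mu|\leq M$ on the disc, then $1+D\geq c\min(R_1,\epsilon^{-1/3})$.*

*(b) If $W$ is non-decreasing on the disc and $W'$ is log-concave there, then $1+D\geq c\min(R_1,\epsilon^{-1})$.*

*The constant $c>0$ depends only on $\beta$, $\nu_0$ and, in (a), $M$.*

Part (b) covers every power law with $p\geq1$, as well as hard and sigmoid walls. Taking $R_1=R-C\epsilon^{-1/3}$ in Result 1 gives $D=O(\epsilon^{-1/3})$ for large discs, so our trap attains the optimal order in (a). Over all but a small fixed fraction of the atoms, it reproduces the slab wave function to order $\gamma^{-3}$. A power law cannot do better than order $\gamma^{-1}$.

Experimentally, Eq. (3) requires only an in-plane light pattern, of the kind already projected with micromirror devices [8]. For a purely dipolar gas at the critical density, the floor is about $1.3/d$ in oscillator units.

Our results have some limitations. We have not evaluated $w_0$, so we do not claim a larger $H$ at the particular sizes and 5% tolerance of Ref. [9]. We have not proved regularity for any individual $\beta$. The exponential tail in Eq. (2) makes the trap shallow, with a binding energy of order $w^{-2}$. Finally, we work in mean-field theory and ignore optical imperfections, which rotons amplify [13].

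In conclusion, a finite pancake trap can hold a stable dipolar condensate at exactly the critical areal density of the infinite system, apart from an edge of fixed width. This requires a shaped floor as well as a soft wall. The remaining deviation from the slab is a slight axial compression, whose order no bounded radial potential can improve and which is itself what stabilises the gas.

## APPENDIX

Constants $c,C>0$ never depend on $w$ or $R$. The symbol $o(1)$ refers to $w\to\infty$, uniformly in $R\geq w$ and in position. Auxiliary parameters are fixed before $w$. We write

$$T[u]=\langle u,Tu\rangle,\qquad \|u\|_1^2=\|\nabla u\|^2+\|zu\|^2+\|u\|^2,\qquad \ell=\sqrt w .$$

### Slab

For $\alpha=(\nu,b)$, let $\varphi_\alpha(z)$ be the normalised ground state of a slab of density $\nu$ in the potential $(1+b)z^2/2$. It is the positive zero mode of

$$A_\alpha=-\tfrac12\partial_z^2+\tfrac12(1+b)z^2+\nu\varphi_\alpha^2-\mu_\alpha\geq0.$$

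It is even and smooth in $\alpha$, and it and its derivatives have Gaussian decay. We use the subscript $\nu$ when $b=0$.

At wave number $k$, the operator $L_+$ of this slab is

$$L_\alpha(k)=A_\alpha+\tfrac12k^2+2\nu\varphi_\alpha(1-\beta G_k)\varphi_\alpha,$$

where $G_k$ has kernel $\frac k2e^{-k|z-z'|}$. This kernel is positive. By the Perron–Frobenius theorem, the lowest eigenvalue $\lambda$ is therefore simple and has a positive eigenfunction.

The lowest eigenvalue of $A_\nu+2a\varphi_\nu^2$ is concave in $a$, vanishes at $a=0$ and is positive for $a>0$. Also, $\|\varphi_\nu G_k\varphi_\nu\|\leq k/2$. Hence there is $k_*>0$ such that

$$A_\nu+2a\varphi_\nu(1-\beta G_k)\varphi_\nu\geq ca\qquad(k\leq k_*,\ 0\leq\nu\leq\nu_c,\ 0\leq a\leq\nu_c+1). \tag{A1}$$

The zeros of $\lambda(\nu_c,k)$ thus form a compact set in $k>k_*$.

Rescaling lengths gives $\lambda(\nu,b,k)=\omega\lambda(\nu/\sqrt\omega,0,k/\sqrt\omega)$, with $\omega^2=1+b$. At the zeros we have $\lambda=\partial_k\lambda=0$, and so

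$$\partial_b\lambda=-\tfrac14\nu_c\,\partial_\nu\lambda. \tag{A2}$$

To see that regularity is generic, define

$$B(\nu)=\sup_{k,v}\frac{2\nu(\varphi_\nu G_k\varphi_\nu)[v]}{(A_\nu+k^2/2+2\nu\varphi_\nu^2)[v]}.$$

This function is independent of $\beta$ and locally Lipschitz for $\nu>0$, and $\nu_c$ is the first solution of $B=1/\beta$. A locally Lipschitz function of one variable maps the points where its derivative vanishes or fails to exist to a null set. For almost every $\beta$, therefore, $B'(\nu_c)$ exists and is positive. For any zero mode, the quotient above touches $B$ from below at $\nu_c$, so its derivative there is also positive. This is the statement $\partial_\nu\lambda<0$.

### Localisation

For lower bounds, we replace $U$ by a short-range interaction. Choose a smooth function $\tilde k(k)\geq k$ that is constant near zero, is at most $k_*$ for $k\leq k_*$, and equals $k$ for $k\geq k_*$. Put $\tilde U=1-\beta G_{\tilde k}$, so that $\tilde U\leq U$.

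By Eq. (A1), the resulting operators $\tilde L_\nu(k)$ are non-negative for $\nu\leq\nu_c$ and have the same zero modes as $L_\nu(k)$ for $\nu>0$. The symbol of $\tilde U$ is smooth and of order zero in the in-plane wave vector, uniformly in $q$. Its kernel at in-plane separation $h\neq0$, as an operator on $L^2(dz)$, therefore satisfies

$$\|\tilde U(h)\|\leq C_j|h|^{-2}(1+|h|)^{-j}\qquad\text{for every }j. \tag{A3}$$

The kernel of $U$ obeys the same bound with $j=0$.

We use the IMS localisation formula [14]. If $T=-\frac12\nabla^2+v+f\tilde Uf$ and $\sum_i\theta_i(x)^2=1$, then

$$\begin{aligned}T[u]=\sum_i\Big\{&T[\theta_iu]-\tfrac12\|u\nabla\theta_i\|^2\\&+\tfrac12\iint[\theta_i(x)-\theta_i(x')]^2\big\langle (fu)(x),\tilde U(x-x')(fu)(x')\big\rangle\,d^2x\,d^2x'\Big\}.\end{aligned} \tag{A4}$$

The following lemma is a rigorous form of the local density approximation to stability [3,15].

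**Freezing lemma.** *Let $T=-\frac12\nabla^2+v(x,z)+J(x)+\sum_if_i\tilde Ug_i$ be symmetric, with finitely many terms. Suppose that $cz^2-C\leq v\leq C(1+z^2)$, that $J(x)$ is a bounded operator on $L^2(dz)$, and that $f_i,g_i$ are bounded functions. Suppose also that $v/(1+z^2)$, $J$, $f_i$ and $g_i$ have $x$-gradients $O(1/\ell)$. If freezing the coefficients at any point of a planar region gives an operator $\geq c$, then for large $w$ we have $T[u]\geq c'\|u\|_1^2$ for all $u$ supported over that region.*

*Proof.* Each frozen form is also at least $c\|u\|_1^2-C\|u\|^2$, so it controls $\|u\|_1^2$. Apply Eq. (A4), which extends to these terms, with a partition on the scale $\sqrt\ell$. By Eq. (A3), the localisation error is $O(\ell^{-1})\|u\|^2$. Freezing the coefficients on each piece costs $O(\ell^{-1/2})\|u\|_1^2$ in total. ∎

### Dipolar field

Take $\nu(x)$ from Eq. (2), and set

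$$\eta=\nu_0-\nu,\qquad d=(R-r)_+,\qquad m=\eta+(w+d)^{-3}.$$

The weight $m$ will measure the local stability margin. Since $\eta$ is comparable to $\min(1,s^6)$,

$$m(x+h)\leq C\Big[m(x)+\min\Big(1,\frac{|h|}{w+d}\Big)^{6}\Big]\leq C(1+|h|)^3m(x). \tag{A5}$$

The first inequality also gives $m(x+h)\leq Cm(x)$ for $|h|\leq\ell$, and

$$\int_{|h|>1}|h|^{-5}m(x+h)\,d^2h\leq Cm(x). \tag{A6}$$

Define the induced axial curvature by

$$b(x)=\frac{9\beta}{4\pi}\int_{|h|>\ell}\frac{\eta(x+h)}{|h|^5}\,d^2h.$$

We have $\eta\geq c$ on a half-plane at distance $w+d$ from $x$. Together with Eq. (A6), this gives $c(w+d)^{-3}\leq b\leq C\min(m,\ell^{-3})$. Thus $\eta+b$ is comparable to $m$.

Young's inequality gives $s^{6-j}w^{-j}\leq\ell^{-j}(s^6+w^{-3})$. Using it and Eq. (A6), we obtain for $j=1,2$

$$|\nabla^j\eta|+|\nabla^jb|\leq C\min(m\ell^{-j},w^{-j}),\qquad|\nabla m|\leq \frac{Cm}{\ell},\qquad|\nabla\ln\nu|\leq\frac1w. \tag{A7}$$

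Our approximate state is the local slab $\varphi^0(x,z)=\varphi_{\alpha(x)}(z)$, with $\alpha(x)=(\nu(x),b(x))$ and density $n^0=\nu(\varphi^0)^2$. This adds the curvature $b$ to the ansatz proposed in Ref. [3].

Since $U$ acts as the identity on functions independent of $x$,

$$Un^0-n^0=\tfrac12\int K(h,z-z')\big[n^0(x+h,z')+n^0(x-h,z')-2n^0(x,z')\big]\,d^2h\,dz'.$$

The kernel satisfies $|K|\leq C|h|^{-3}$ and, for all $h\ne0$ and $z$,

$$K(h,z)=\frac\beta{4\pi}\frac{|h|^2-2z^2}{(|h|^2+z^2)^{5/2}}=\frac\beta{4\pi}\Big(\frac1{|h|^3}-\frac{9z^2}{2|h|^5}\Big)+O\Big(\min\Big\{\frac{z^2}{|h|^5},\frac{z^4}{|h|^7}\Big\}\Big). \tag{A8}$$

By Eq. (A7), the region $|h|\leq\ell$ contributes $O(\min(m/\ell,\ell^{-3}))$.

For $|h|>\ell$, insert Eq. (A8). The term in $zz'$ vanishes by parity. The term in $z^2$ gives $bz^2/2$, up to $O(\eta\ell^{-3}z^2)$. The other explicit terms are independent of $z$, and we call their sum $F(x)$. Bounding the remainder with Eqs. (A5) and (A6), we find

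$$\begin{gathered}Un^0=n^0+F(x)+\tfrac12bz^2+\varrho,\\ |\varrho|\leq C\min\big\{m(1+z^4)/\ell,\ m(1+z^2),\ \ell^{-3}(1+z^2)\big\},\\ F=\frac\beta{4\pi}\,\mathrm P\!\!\int\frac{\nu(x+h)-\nu(x)}{|h|^3}\,d^2h+O(\min(m,\ell^{-3})).\end{gathered} \tag{A9}$$

### Condensate

We seek $\psi=\sqrt\nu\,\varphi$ with

$$\varphi=(1-\|\xi(x,\cdot)\|^2)^{1/2}\varphi^0+\xi,\qquad \xi(x,\cdot)\perp\varphi^0(x,\cdot),$$

where $\xi$ is real, radial and even in $z$. The areal density is then exactly $\nu$. Write the potential in terms of an unknown function $e(x)$ as

$$W=\mu-\mu_\alpha-F+\frac{\nabla^2\sqrt\nu}{2\sqrt\nu}-e. \tag{A10}$$

With $\delta n=\nu\varphi^2-n^0$, the GPE becomes

$$\big(-\tfrac12\nabla_x^2-\tfrac12\nabla\ln\nu\cdot\nabla_x+A_\alpha+\varrho+U\delta n-e\big)\varphi=0. \tag{A11}$$

Let $\|f\|_Y$ be the supremum over $x_0$ of $m(x_0)^{-1}$ times the $L^2$ norm of $f$ on the cylinder $|x-x_0|<1$. Let $\|\xi\|_X$ be the sum of the $Y$ norms of $(1+z^2)\xi$ and all second derivatives of $\xi$. Sobolev embedding gives $\|\xi(x,\cdot)\|_*\leq Cm(x)\|\xi\|_X$. It also controls $\|\nabla_x\xi(x,\cdot)\|$ locally in $L^4$.

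Let $P(x)$ project orthogonally to $\varphi^0(x,\cdot)$. The main linear operator is

$$\mathcal L=P\big(-\tfrac12\nabla_x^2+A_\alpha+2\sqrt\nu\,\varphi^0\,U\sqrt\nu\,\varphi^0\big)P.$$

We first construct an inverse $Y\to X$ that is bounded uniformly in $w$ and $R$.

Any zero mode of $\tilde L_\nu(k)$ is positive, so it is not orthogonal to $\varphi_\nu$. By compactness and growth at large $k$,

$$\tilde L_\nu(k)+|\varphi_\nu\rangle\langle\varphi_\nu|\geq c\qquad(0\leq\nu\leq\nu_c).$$

This persists for $b=o(1)$. The freezing lemma and $U\geq\tilde U$ now give $\mathcal L[\xi]\geq c\|\xi\|_1^2$ on the range of $P$. Fixing the areal density has removed the soft roton.

Next, $\varphi^0\xi$ has vanishing zeroth and first moments in $z$. Both explicit terms of Eq. (A8) therefore drop out of $\mathcal L$, and its nonlocal kernel is $O(|h|^{-2}(1+|h|)^{-5})$.

Following Combes and Thomas [16], we introduce a weight, here $g=(1+\kappa^2|x-x_0|^2)^{-9/4}$. It satisfies

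$$|g(x+h)/g(x)-1|\leq C\kappa|h|(1+|h|)^{7/2},$$

which is integrable against this kernel. Hence $\langle g^2\xi,\mathcal L\xi\rangle=\mathcal L[g\xi]+O(\kappa)\|g\xi\|^2$. Fix $\kappa$ small. If $\mathcal L\xi=f$, then Eq. (A5) gives

$$\|g\xi\|_1\leq C\|gf\|\leq Cm(x_0)\|f\|_Y,$$

because $g^2(1+|x-x_0|)^6$ is integrable in the plane.

Differentiating $\langle\varphi^0,\xi\rangle=0$ twice shows that $(1-P)\nabla_x^2\xi$ contains at most first derivatives of $\xi$. Local regularity for $-\nabla^2+z^2$ then yields $\|\xi\|_X\leq C\|f\|_Y$. For compactly supported $f$, a solution exists by the Lax–Milgram theorem. The estimate extends this to all admissible $f\in Y$ by truncation.

We now turn to the nonlinear equation. The $\varphi^0$ component of Eq. (A11) determines $e$ in terms of $\xi$. The remaining components take the form $\mathcal L\xi=S+\mathcal N(\xi)$, with $\mathcal N(0)=0$ and

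$$S=P\big(\tfrac12\nabla_x^2+\tfrac12\nabla\ln\nu\cdot\nabla_x-\varrho\big)\varphi^0.$$

Equations (A7) and (A9) give $\|S\|_Y=O(1/\ell)$.

The linear terms in $\mathcal N$ come from $\nabla\ln\nu$, from $\varrho$, from the value of $e$ at $\xi=0$, and from the commutator $P\varphi^0[U,\sqrt\nu]\sqrt\nu\,\varphi^0$. Each has norm $o(1)$ from $X$ to $Y$. For the commutator, this follows from the kernel bound above, which gains a factor $O(|h|/w)$.

All other terms are at least quadratic. To bound them, note that the linear and nonlinear parts of $\delta n$ each have zero $z$-integral. Sources within distance 2 are controlled by the boundedness of $U$ on $L^2$. For more distant sources, the leading term of Eq. (A8) cancels and Eq. (A6) applies. Thus

$$U\delta n=f_1+(1+z^2)f_2,\qquad\|f_1\|_Y+\sup|f_2/m|\leq C\|\xi\|_X. \tag{A12}$$

The nonlinear part of $\delta n$ obeys the same bound with $\|\xi\|_X^2$, and the corresponding bounds hold for differences. The local $L^2$ norm of $e$ is at most $Cm(\ell^{-1}+\|\xi\|_X)$.

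Together with the Sobolev bounds, these estimates show that $\mathcal N$ has Lipschitz constant $o(1)+Ca$ on a small ball of radius $a$ in $X$. The contraction principle gives a solution with $\|\xi\|_X=O(1/\ell)$. Elliptic bootstrapping then makes $e$, and hence $W$, bounded and continuous.

The same estimates hold with the weight $m$ replaced by 1, in which case $S=O(\ell^{-3})$. So $e=O(\min(m,\ell^{-3}))$ in local mean square. Since $\mu_\alpha=\mu(\nu)+O(b)$, Eqs. (A9) and (A10) give Eq. (3). Since $\psi-\chi=O(m)$ in $\|\cdot\|_*$, we also obtain the stated bound on the axial profile.

Finally, Eq. (A12) and local Sobolev inequalities give

$$L_-=-\tfrac12\nabla_x^2+A_\alpha+\varrho+\mathcal E,\qquad|\mathcal E[u]|\leq o(1)\int m\big(|\nabla u|^2+(1+z^2)|u|^2\big), \tag{A13}$$

where $\mathcal E=\nabla^2\sqrt\nu/(2\sqrt\nu)+U\delta n-e$.

Because $\sup|\varphi-\varphi^0|=o(1)$, the negative part $\psi_-$ of $\psi$ is supported at large $|z|$. There Eq. (A13) makes $L_-$ strictly positive. Testing the GPE with $\psi_-$ gives $L_-[\psi_-]=0$, so $\psi_-=0$. Harnack's inequality gives $\psi>0$, and the existence of a positive zero mode implies $L_-\geq0$.

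### Excitations

Put $\tilde L_+=L_-+2\psi\tilde U\psi\leq L_+$. We prove that

$$\tilde L_+[u]\geq c\int m\nu|u|^2, \tag{A14}$$

which completes Result 1. A direct localisation would have errors larger than the margin $m\nu$. We avoid this by localising only a suitable fraction $t(x)$ of a non-negative operator.

*Subcritical region.* Let $u$ be supported where $\nu\leq\nu_1$, for some fixed $\nu_1<\nu_c$. Set $t=\nu/(\nu+a)$ and $y=\sqrt t\,u$, with $a>0$ to be chosen.

Apply Eq. (A4) to $L_-\geq0$ with the partition $(\sqrt t,\sqrt{1-t})$, and discard the second piece. Since

$$|\nabla\sqrt t|^2+|\nabla\sqrt{1-t}|^2=\tfrac14t(1-t)|\nabla\ln\nu|^2,$$

we get $L_-[u]\geq L_-[y]-o(1)\|y\|^2$. Using $\psi u=\sqrt{\nu+a}\,\varphi y$ and Eqs. (A9) and (A13), we obtain

$$\tilde L_+[u]\geq\big(-\tfrac12\nabla_x^2+A_\alpha+2\sqrt{\nu+a}\,\varphi^0\tilde U\sqrt{\nu+a}\,\varphi^0\big)[y]-o(1)\|y\|_1^2.$$

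Up to the negligible $b$, the frozen operator is $\tilde L_\nu(k)+2a\varphi_\nu\tilde U\varphi_\nu$. For $k\leq k_*$ it is at least $ca$, by Eq. (A1). For $k\geq k_*$, $\tilde L_\nu(k)$ is uniformly positive on $0\leq\nu\leq\nu_1$, and remains so after the perturbation if $a$ is small. The freezing lemma gives

$$\tilde L_+[u]\geq c\|y\|^2\geq c\int\nu|u|^2.$$

If $\nu_0<\nu_c$, this already proves Eq. (A14).

*Critical region.* Now let $\nu_0=\nu_c$, and let $u$ be supported where $\eta\leq2\delta$. We will choose parameters $Z$, $\sigma$ and $\delta$ in that order, with $\delta<\sigma/8$. Put $t=\min(m/\sigma,1/2)$ and $y=\sqrt t\,u$, so that $t=m/\sigma$ on the support of $u$.

The critical slab operator $L_c=-\frac12\nabla_x^2+A_{\nu_c}+2\chi\tilde U\chi$ is non-negative. Apply Eq. (A4) to it with the partition $(\sqrt t,\sqrt{1-t})$. By Eqs. (A5) and (A7), the squared differences of both functions are at most

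$$C\ell^{-2}|h|^2(1+|h|)^3\sqrt{t(x)t(x+h)}.$$

Equation (A3) then gives $L_c[u]\geq L_c[y]-o(1)\|y\|^2$.

It remains to add $\tilde L_+-L_c$. We expand $A_\alpha$ and $\sqrt\nu\,\varphi^0$ to first order in $(\eta,b)$; the remainders are bounded and $O(m^2)$. We also use three estimates:

- $\psi-\sqrt\nu\,\varphi^0=o(m)$ uniformly, from the bound on $\xi$;
- $m^{1/2}\tilde Um^{-1/2}=\tilde U+o(1)$ in operator norm, from Eqs. (A3), (A5) and (A7);
- $\varrho/m\geq-o(1)-Cz^2\mathbf 1_{|z|>Z}$ for fixed $Z\geq1$, with $C$ independent of $Z$, from Eq. (A9).

Together with Eq. (A13), these give

$$\tilde L_+[u]\geq(L_c+\sigma\mathcal P-C\sigma\delta)[y]-o(1)\|y\|_1^2. \tag{A15}$$

The coefficients of $\mathcal P$ depend on $x$ only through $\eta/m$ and $b/m$, whose gradients are $O(1/\ell)$. When frozen, $\mathcal P$ is

$$\mathcal P(k)=-\frac\eta m\,\partial_\nu\tilde L(k)+\frac bm\,\partial_b\tilde L(k)-Cz^2\mathbf 1_{|z|>Z},$$

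with the derivatives taken at $\alpha=(\nu_c,0)$.

On a normalised zero mode, regularity and Eq. (A2) show that the first two terms have expectation

$$\frac{\eta+\nu_cb/4}{m}\,|\partial_\nu\lambda|\geq c.$$

The zero modes form a compact family with finite $z^2$ moment. We may therefore fix $Z$ so that $\mathcal P(k)$ has uniformly positive expectation in the lowest eigenfunction $v_k$, for all $k$ near the zeros of $\lambda$.

For these $k$, write an axial function as $\zeta v_k+v_\perp$, with $v_\perp\perp v_k$. The gap above $v_k$ gives

$$(L_c+\sigma\mathcal P)[\zeta v_k+v_\perp]\geq c\|v_\perp\|_1^2+\sigma\big(c|\zeta|^2-C|\zeta|\,\|v_\perp\|_1-C\|v_\perp\|_1^2\big).$$

For all other $k$, $L_c$ itself controls $\|\cdot\|_1^2$. Hence we can fix $\sigma$ so small that every frozen operator $L_c+\sigma\mathcal P$ is at least $c\sigma$. We then fix $\delta$ so that the term $C\sigma\delta$ in Eq. (A15) uses at most half of this margin. The freezing lemma yields

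$$\tilde L_+[u]\geq c\int m|u|^2.$$

*Joining the regions.* Choose smooth functions $\theta_1,\theta_2$ of $\eta$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ for $\eta\leq\delta$ and $\theta_1=0$ for $\eta\geq2\delta$. Their gradients are $O(1/w)$ and are supported where $m\nu\geq c$.

The nonlocal error in Eq. (A4) vanishes unless $m\geq\delta$ at one of its two points. In that case, Eq. (A5) gives $1\leq C(1+|h|)^{3/2}\sqrt{m(x)m(x+h)}$. Since $\psi\leq C\sqrt\nu$, Eq. (A3) bounds the total localisation error by $Cw^{-2}\int m\nu|u|^2$. Adding the two regional estimates, with $\nu_1=\nu_c-\delta$, proves Eq. (A14) for large $w$. ∎

### Lower bounds

To prove Result 2, put $\Omega=W-\mu+\mu(\nu_0)$ and $\rho=\chi^2$. The GPE becomes

$$\big(-\tfrac12\nabla_x^2+A_{\nu_0}\big)(\psi-\chi)+\Omega\psi+\psi\,U(\psi^2-\rho)=0.$$

Let $\theta(x)\geq0$ be a fixed smooth bump of unit integral. We support it in a unit disc centred at depth $d=R_1-r$, where $4(1+D)\leq d\leq R_1/2$. Test the equation with $\theta(x)f(z)$, where $f$ is a polynomial times $\chi$.

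The first term contributes $O(\epsilon)$. So do the interaction sources inside $r\leq R_1$: we use the $L^2$ bound on $U$ for nearby sources and $|K|\leq C|h|^{-3}$ for the others.

The sources outside produce the potential

$$\Phi(x,z)=\int_{r'>R_1}K(x-x',z-z')(\psi^2-\rho)(x',z')\,d^2x'\,dz'.$$

Averaging over the angle of $x'$ gives

$$\int_{r'>R_1}\frac{\nu(x')}{|x-x'|^j}\,d^2x'\leq CD\,d^{1-j}\qquad(j=3,5). \tag{A16}$$

In particular, $\Phi$ is bounded on the support of $\theta$. Replacing $\psi$ by $\chi$ in its coefficient, we obtain

$$\int\theta\,\Omega\,\langle f,\psi\rangle\,d^2x+\int\theta\,\langle f\chi,\Phi\rangle\,d^2x=O(\epsilon). \tag{A17}$$

For part (a), take $f=(z^2-\langle z^2\rangle_\rho)\chi$, where $\langle z^2\rangle_\rho=\nu_0^{-1}\int z^2\rho\,dz$. Then $f\perp\chi$, and the first term of Eq. (A17) is $O(\epsilon)$.

The function $f\chi$ is even, has zero integral and has a positive second moment. By Eq. (A8), the $-\rho$ part of $\Phi$ contributes at least $cd^{-3}-Cd^{-5}$. Since $|\partial_z^2K|\leq C|h|^{-5}$, Eq. (A16) bounds the $\psi^2$ part by $CDd^{-4}$.

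Choose $d=\Lambda(1+D)$, with $\Lambda$ a large constant. Either $d>R_1/2$, or the estimates apply and give $\epsilon\geq cd^{-3}$. This proves (a).

For part (b), take $f=\chi$. Equations (A8), (A16) and (A17) show that a weighted average of $\Omega$ over the bump equals $I(r)+O(\epsilon+(1+D)/d^2)$, where

$$I(r)=\frac{\beta\nu_0}{4\pi}\int_{r'>R_1}\frac{d^2x'}{|x-x'|^3}.$$

Since $\Omega$ is monotone and $I'=O(d^{-2})$, comparison with the bumps centred at $r\pm1$ gives the same estimate for $\Omega(r)$ itself. Moreover, $d\,I\to\beta\nu_0/(2\pi)$ as $d/R_1\to0$.

Put $d_0=\Lambda(1+D)$, and let $\Omega_j$ be the value of $\Omega$ at depth $jd_0$, for $j=1,\dots,4$. If $1/\Lambda$, $\epsilon d_0$ and $d_0/R_1$ are all sufficiently small, then $2\pi d_0\Omega_j/(\beta\nu_0)$ is as close as we like to $1/j$. The differences $\Delta_j=\Omega_j-\Omega_{j+1}$ are then nearly proportional to $1/2$, $1/6$ and $1/12$, so $\Delta_2^2<\Delta_1\Delta_3$.

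However, the integral of a log-concave function over a sliding interval is log-concave [17]. Applied to $W'$, this gives $\Delta_2^2\geq\Delta_1\Delta_3$, a contradiction. With $\Lambda$ fixed and large, we must therefore have $d_0\geq c\min(R_1,\epsilon^{-1})$, which proves (b). ∎
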